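\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}{\mathrm n}
\newcommand{\uu}{\mathrm u}
\newcommand{\vv}{\mathrm v}
\newcommand{\ww}{\mathrm w}
\newcommand{\hh}{\mathbf h}

\begin{document}

\title[Nematic-isotropic phase transition beyond singularities]{Nematic-isotropic phase transition in liquid crystals:\\ effective geometric motions beyond singularities}
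\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--De Gennes gradient flow at the critical temperature as the elastic constant tends to zero. Its expected limit, a mean curvature flow coupled with a harmonic map heat flow, has been justified as long as the interface is smooth. We prove two convergence theorems that hold for all times and in every dimension. For a well-prepared mean convex nematic region with an arbitrary director, the interface converges to the level set flow with multiplicity one, and the director converges to a weak harmonic map heat flow with Neumann boundary condition. For bounded data of bounded energy whose directors lie in a cone of half-angle less than $\pi/4$, with no assumption on the interface, the energy converges to an integral Brakke flow and the director converges to a weak harmonic map heat flow in the nematic region. An example shows that bounded energy alone does not suffice.
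\end{abstract}

\maketitle

\section{Introduction}

In the Landau--De Gennes theory \cite{DP}, the state of a liquid crystal is a field with values in
\[
\Q=\{Q\in\R^{3\times3}\mid Q=Q^T,\ \tr Q=0\}.
\]
On a smooth bounded domain $\O\subset\R^d$, $d\ge2$, its energy is
\[
E_\ve(Q)=\int_\O e_\ve\,dx,\qquad e_\ve=\frac\ve2|\nabla Q|^2+\frac1\ve F(Q),\qquad
F(Q)=\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4 .
\]
The critical temperature corresponds to $b^2=27ac$ with $a,b,c>0$. Rescaling $Q$ and $\ve$, we take $(a,b,c)=(1,3\sqrt6,2)$. Then
\begin{equation}\label{split}
F(Q)=W(|Q|)+G(Q),\qquad W(r)=\tfrac12r^2(1-r)^2,\qquad G(Q)=|Q|^3-\sqrt6\tr Q^3\ge0 .
\end{equation}
The zeros of $F$ are the isotropic state $0$ and the nematic states
\[
\N=\big\{s_+\big(\uu\otimes\uu-\tfrac13I_3\big)\mid \uu\in\mathbb S^2\big\},\qquad s_+=\sqrt{3/2}.
\]
We consider the gradient flow
\begin{equation}\label{flow}
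\p_tQ_\ve=\Delta Q_\ve-\ve^{-2}\nabla_qF(Q_\ve)\ \text{ in }\O\times(0,\infty),\qquad Q_\ve|_{t=0}=Q^{in}_\ve,\qquad Q_\ve|_{\p\O}=0,
\end{equation}
where $\nabla_qF(Q)=(1+2|Q|^2)Q-3\sqrt6\,(Q^2-\frac13|Q|^2I_3)$.

Laux and Liu \cite{LL} proved that, for well-prepared data, the nematic-isotropic interface converges to a mean curvature flow and the director $\uu$ to a harmonic map heat flow with Neumann boundary condition. Their modulated energy is built from the limiting interface, so their theorem ends at its first singularity. Our main results, Theorems \ref{thm convex} and \ref{thm cone}, hold for all times.

The central quantity is the \emph{orientational energy density}
\begin{equation}\label{def D}
\D_\ve=\tfrac12\big(|\nabla Q_\ve|^2-\big|\nabla|Q_\ve|\big|^2\big)+\ve^{-2}G(Q_\ve).
\end{equation}
The density $e_\ve$ is the sum of $\ve\D_\ve$ and the scalar Allen--Cahn density of $|Q_\ve|$. The energy bound therefore gives only $\int\D_\ve=O(1/\ve)$. We have to exclude that singularities convert surface energy into orientational energy of this size. The proof has three ingredients.

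(i) The modulus $|Q_\ve|$ is a subsolution of the Allen--Cahn equation. Taking its maximum over time, we obtain an energy inequality that refers to no limiting flow. For mean convex data it bounds $\D_\ve$ for all times.

(ii) We find a convex and a concave function of $Q$ whose quotient is monotone under the reaction term. They yield invariant cones for \eqref{flow} and a Caccioppoli inequality for $\D_\ve$, whatever the geometry of the interface.

(iii) A bound on $\D_\ve$ gives an algebraic rate for the positive part of the discrepancy. This rate replaces the pointwise sign that is available for scalar equations.

\section{Main results}

Throughout we assume that, for some $c_0\ge1$,
\begin{equation}\label{standing}
Q^{in}_\ve\in H^1_0(\O;\Q),\qquad \|Q^{in}_\ve\|_{L^\infty}+E_\ve(Q_\ve^{in})\le c_0 .
\end{equation}
We extend $Q_\ve$ by zero outside $\O$ and set
\[
\mu^\ve_t=e_\ve(\cdot,t)\,dx,\qquad \omega(r)=r(1-r),\qquad \psi(r)=\int_0^{\min\{r,1\}}\omega,\qquad \sigma=\psi(1)=\tfrac16 .
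\]

Let $\O^+(0)\Subset\O$ be open with smooth boundary $I_0$, and let $d(x,I_0)$ be the signed distance, positive inside. Put $\xi=\eta(d(x,I_0))\nabla d(x,I_0)$, where $\eta$ is a smooth cutoff function with small support, $\eta(0)=1$, and $0\le\eta<1$ elsewhere. Following \cite{FLS,LL}, we measure the preparation of the data by
\[
E_\ve[Q|I_0]=\int_\O\Big(\frac\ve2|\nabla Q|^2+\frac1\ve F(Q)-\xi\cdot\nabla\psi(|Q|)\Big)dx\ \ge0 .
\]
If $I_0$ has positive mean curvature, its level set flow is $I_t=\{t_*=t\}$, where the arrival time $t_*$ is continuous on $\overline{\O^+(0)}$, positive inside and zero on $I_0$ \cite{ES}. We then write
\[
\O^+(t)=\{t_*>t\},\qquad \O^+_T=\bigcup_{0<t<T}\O^+(t)\times\{t\}.
\]

\begin{theorem}\label{thm convex}
Let $I_0$ have positive mean curvature, and let $|Q^{in}_\ve|\to\1_{\O^+(0)}$ in $L^1(\O)$.
\begin{enumerate}
\item[(i)] If $E_\ve[Q^{in}_\ve|I_0]\to0$, then $|Q_\ve|\to\1_{\O^+(t)}$ in $C([0,T];L^2(\O))$ for every $T<\infty$. For all but countably many $t$,
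\[
\mu^\ve_t\overset*\rightharpoonup\sigma\mathcal H^{d-1}\llcorner\p^*\O^+(t).
\]
\item[(ii)] If $E_\ve[Q^{in}_\ve|I_0]\le c_1\ve$, then along a subsequence $Q_\ve\to Q$ in $C([0,T];L^2(\O))$ for every $T<\infty$. The limit vanishes outside $\O^+(t)$, belongs to $H^1(\O^+_T;\N)$, and satisfies
\begin{equation}\label{hmhf}
\int_{\O^+_T}\Big([\p_tQ,Q]:\Phi+\sum_{j=1}^d[\p_jQ,Q]:\p_j\Phi\Big)dx\,dt=0
\end{equation}
for all $\Phi\in C^1(\overline\O\times[0,T];\R^{3\times3})$, where $[\cdot,\cdot]$ is the commutator.
\end{enumerate}
\end{theorem}

\begin{remark}
If $Q=s_+(\uu\otimes\uu-\frac13I_3)$ with $\uu\in H^1$, then \eqref{hmhf} is the weak form of the harmonic map heat flow with Neumann condition obtained in \cite{LL}. Written for $Q$, it needs no assumption on the topology of $\O^+(t)$.

The energy hypothesis in (ii) is that of \cite{LL}, where a regularized quasi-distance function takes the place of $\psi(|Q|)$. Normalized to increase from $0$ at the origin to $\sigma$ on $\N$, that function differs from $\psi(|Q|)$ by $O(F(Q)+\ve)$. After an integration by parts, the two modulated energies differ by $O(\ve)$. The $L^1$ condition rules out data such as $Q^{in}_\ve=0$.
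\end{remark}

For the second theorem we need no initial surface. By Lemma \ref{lem compact}, every sequence $\ve\to0$ has a subsequence along which
\begin{equation}\label{limit}
\mu^\ve_t\overset*\rightharpoonup\mu_t\ \text{ for all }t\ge0,\qquad |Q_\ve|\to\chi\ \text{ in }C([0,T];L^2(\O))\text{ for all }T .
\end{equation}
Let $\Sigma$ be the closure of $\bigcup_t\spt\mu_t\times\{t\}$, with time slices $\Sigma_t$. The function $\chi$ takes values in $\{0,1\}$ and is locally constant outside $\Sigma$. The \emph{nematic region} $\mathcal O$ is the open subset of $(\O\times(0,\infty))\setminus\Sigma$ on which $\chi=1$.

We assume that there are $\nn\in\mathbb S^2$ and $c_2>0$ with
\begin{equation}\label{cone}
Q^{in}_\ve\nn\cdot\nn-Q^{in}_\ve\vv\cdot\vv\ge c_2|Q^{in}_\ve|\quad\text{a.e. in }\O,\text{ for all unit vectors }\vv\perp\nn .
\end{equation}
For $Q^{in}_\ve=s_\ve(\uu_\ve\otimes\uu_\ve-\frac13I_3)$ with $s_\ve\ge0$, this says that $\pm\uu_\ve$ lies in a fixed cone about $\nn$ of half-angle less than $\pi/4$. Biaxial data are allowed.

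\begin{theorem}\label{thm cone}
Under \eqref{standing} and \eqref{cone}, every limit \eqref{limit} has the following properties.
\begin{enumerate}
\item[(a)] Suppose that $\spt\mu_0\subset K\subset\O$, where $K$ is the closure of a smooth open set whose boundary has nonnegative mean curvature. Then, for all $t\ge0$, the set $\Sigma_t$ is contained in the level set flow of $\spt\mu_0$ at time $t$.
\item[(b)] $\sigma^{-1}\mu_t$ is an integral Brakke flow in $\O$. That is, for a.e.\ $t$ it is the weight of an integral $(d-1)$-varifold in $\O$ with mean curvature $\mathrm H\in L^2(\mu_t)$, and
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\p_t\phi+\mathrm H\cdot\nabla\phi-\phi|\mathrm H|^2\big)d\mu_t\,dt
\end{equation}
for all $0\le t_1<t_2$ and all $0\le\phi\in C^2_c(\O\times[0,\infty))$.
\item[(c)] Along a further subsequence, $Q_\ve\to Q$ in $L^2(\O\times(0,T))$ for every $T$, and weakly in $H^1_{loc}(\mathcal O)$. We have $Q=0$ a.e.\ outside $\mathcal O$, $Q\in\N$ a.e.\ in $\mathcal O$, and $\nabla Q\in L^2(\mathcal O\cap\{t<T\})$. Moreover, $Q$ is a weak harmonic map heat flow in $\mathcal O$:
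\[
[\p_tQ,Q]=\div[\nabla Q,Q].
\]
\end{enumerate}
\end{theorem}

If $\O$ is convex, the hypothesis in (a) just means $\spt\mu_0\subset\O$. Both theorems rest on the following criterion, in which \eqref{cone} is not assumed.

\begin{theorem}\label{thm criterion}
Assume \eqref{standing} and \eqref{limit}, and put $\Lambda_\ve(T)=\ve\int_0^T\!\int_\O\D_\ve$.
\begin{itemize}
\item If $\Lambda_\ve(T)\to0$ for every $T$, then (a) holds.
\item If $\Lambda_\ve(T)\le C_T\ve^\gamma$ for every $T$ and some $\gamma\in(0,1]$, then (b) holds.
\item If the last bound holds with $\gamma=1$, then (c) holds.
\end{itemize}
\end{theorem}

These results concern the Keller--Rubinstein--Sternberg problem \cite{RSK}. Convergence to a smooth interface was proved for \eqref{flow} in \cite{FWZZ,LL}, for anisotropic elasticity in \cite{DRW}, and for other manifolds of wells in \cite{FLWZ,Liu,Wang}. Bronsard and Stoth \cite{BS} treated a radially symmetric case. For the scalar equation, global convergence is due to Evans--Soner--Souganidis \cite{ESS} and Ilmanen \cite{I93}, and integrality to Tonegawa \cite{To}.

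The global results for systems that we know concern finitely many wells. Laux and Takasao \cite{LT} obtain a rectifiable Brakke flow for a specially designed, weakly coupled potential. Dai, Fu, Wang and Wang \cite{DFWW} describe the limit in the plane, allowing a possible defect in equipartition. In \cite{LT}, global convergence for systems with continuous wells, including \eqref{flow}, is described as widely open.

We do not settle this problem completely. Well-prepared data with an arbitrary interface \emph{and} an arbitrary director are not covered; for them, Theorem \ref{thm criterion} reduces (a)--(c) to a bound on $\D_\ve$. In Theorem \ref{thm cone} we do not derive the Neumann condition, and we do not claim that $\pi/4$ is optimal. However, \eqref{cone} cannot simply be dropped, and for $d\ge3$ the hypothesis $E_\ve[Q_\ve^{in}|I_0]=o(1)$ in Theorem \ref{thm convex}(i) cannot be relaxed to $O(1)$.

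\begin{prop}\label{prop example}
Let $\O$ be the unit ball. There are a smooth set $\O^+(0)\Subset\O$ and uniaxial data satisfying \eqref{standing} and $|Q^{in}_\ve|\to\1_{\O^+(0)}$ in $L^1$, such that every limit $\mu_t$ has a nonzero absolutely continuous part for all small $t$. If $d\ge3$, then $I_0$ can be chosen with positive mean curvature.
\end{prop}

Section \ref{sec pre} collects the basic identities and proves Proposition \ref{prop example}. Section \ref{sec ineq} contains the two estimates for $\D_\ve$. We pass to the limit in the interface in Section \ref{sec mcf} and in the director in Section \ref{sec har}.

\section{Preliminaries}\label{sec pre}

We often omit the index $\ve$, which is always small, and write $\rho=|Q|$. Let $\p^\perp Q$ be the part of a derivative $\p Q$ orthogonal to $Q$, so that $|\p^\perp Q|^2=|\p Q|^2-|\p\rho|^2$ a.e. For scalar functions put
\[
p_\ve(w)=\frac\ve2|\nabla w|^2+\frac1\ve W(w),\qquad P_\ve(w)=\int_\O p_\ve(w).
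\]
Then $e=p_\ve(\rho)+\ve\D$, and $|\nabla\psi(w)|\le p_\ve(w)$ for $w\ge0$.

The solution of \eqref{flow} belongs to $C([0,\infty);H_0^1)$ and is smooth on $\overline\O\times(0,\infty)$. Where $\rho>0$,
\begin{equation}\label{rho eq}
\p_t\rho=\Delta\rho-\ve^{-2}W'(\rho)-\rho^{-1}\big(|\nabla^\perp Q|^2+3\ve^{-2}G(Q)\big).
\end{equation}
Set $\p_t\rho=0$ where $\rho=0$. By Kato's inequality, at each positive time
\begin{equation}\label{sub}
\int_\O\Big(\ve\nabla\rho\cdot\nabla\varphi+\frac1\ve W'(\rho)\varphi\Big)\le-\ve\int_\O\varphi\,\p_t\rho\qquad\text{for }0\le\varphi\in H^1_0(\O).
\end{equation}
Since $W'(r)\ge r-1$ for $r\ge1$, the maximum principle gives $\rho\le1+(c_0-1)e^{-t/\ve^2}$. Together with interior parabolic estimates, this yields
\begin{equation}\label{bounds}
\rho\le1+\ve^3,\qquad \ve^k|\nabla^kQ|+\ve^{k+2}|\nabla^k\p_tQ|\le C_k\qquad\text{if }t\ge\ve,\ \dist(x,\p\O)\ge\ve .
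\end{equation}

We define the stress tensor, the momentum and the discrepancy by
\[
\mathbf T_{ij}=e\,\delta_{ij}-\ve\,\p_iQ:\p_jQ,\qquad \hh_i=\ve\,\p_tQ:\p_iQ,\qquad \zeta=\frac\ve2|\nabla Q|^2-\frac1\ve F(Q).
\]
Direct computation gives
\begin{gather}
\div\mathbf T=-\hh,\qquad \tr\mathbf T=(d-1)e-\zeta,\label{stress}\\
\frac d{dt}\int_\O\phi\,e=\int_\O\big(e\,\p_t\phi-\ve\phi|\p_tQ|^2-\hh\cdot\nabla\phi\big)\qquad\text{for }\phi\in C^1(\overline\O\times[0,\infty)).\label{local}
\end{gather}
In particular,
\begin{gather}
E_\ve(Q(t))+\int_0^t\!\int_\O\ve|\p_tQ|^2=E_\ve(Q^{in}),\label{dissipation}\\
\frac d{dt}\int_\O\eta^2e+\frac12\int_\O\ve\eta^2|\p_tQ|^2\le\int_\O\big(\p_t(\eta^2)+4|\nabla\eta|^2\big)e\qquad\text{for }\eta\in C^1.\label{local2}
\end{gather}

\begin{lemma}\label{lem compact}
Every sequence $\ve\to0$ has a subsequence satisfying \eqref{limit}. The function $\chi$ takes values in $\{0,1\}$, is locally constant outside $\Sigma$, and satisfies $\sigma|\nabla\chi(\cdot,t)|\le\mu_t$ in $\R^d$.
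\end{lemma}

\begin{proof}
For $\eta\in C^1(\overline\O)$, the function $\mu^\ve_t(\eta^2)-C_\eta t$ is nonincreasing by \eqref{local2}. Helly's theorem and a diagonal argument give the convergence of $\mu_t^\ve$. Next, $|\nabla\psi(\rho)|\le e$, and for open $V$,
\begin{equation}\label{holder}
\int_s^t\!\int_V|\p_t\psi(\rho)|\le\sqrt2\int_s^t\!\int_V\sqrt{F(Q)}\,|\p_tQ|\le\Big(2c_0\int_s^t\mu^\ve_{t'}(V)\,dt'\Big)^{1/2}.
\end{equation}
Hence $\psi(\rho)$ is precompact in $C([0,T];L^1)$, and its space-time gradient tends to zero locally outside $\Sigma$. The assertions follow because $|\rho-6\psi(\rho)|^2\le CW(\rho)$ and $\int W(\rho)\le c_0\ve$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop example}]
Let $\O^+(0)$ be a thin tubular neighborhood of the circle of radius $\frac12$ about the origin in the $(x_1,x_2)$-plane. For $d\ge3$ it has positive mean curvature. Let $\vartheta$ be the polar angle in that plane, and let $w_\ve$ be the usual truncated transition profile in $d(x,I_0)/\ve$. Put
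\[
Q^{in}_\ve=s_+w_\ve\big(\uu_\ve\otimes\uu_\ve-\tfrac13I_3\big),\qquad \uu_\ve=(\cos n\vartheta,\sin n\vartheta,0),\qquad n=\lceil\ve^{-1/2}\rceil .
\]
Then \eqref{standing} holds. By uniqueness, the solution keeps the symmetries of the data. Thus $Q_{13}=Q_{23}=0$ and $|\p_\vartheta Q|=2n|B|$, where $B$ is the traceless part of the upper left $2\times2$ block of $Q$.

At the zeros of $F$ with $Q_{13}=Q_{23}=0$ we have $|B|\in\{0,\sqrt3/2\}$. Choose a smooth $\varphi$ with $0\le\varphi\le1$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Then $|\p_t\varphi(|B|)|\le C\sqrt{F(Q)}\,|\p_tQ|$. As in \eqref{holder},
\[
\int_\O\varphi(|B(x,t)|)\,dx\ge|\O^+(0)|-C\sqrt t-o(1).
\]
Also $e\ge\frac\ve2|\p_\vartheta Q|^2\ge\frac12\varphi(|B|)$. So for small $t$ the measure $\mu_t$ dominates a nonzero bounded density.
\end{proof}

\section{The orientational energy inequalities}\label{sec ineq}

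We begin with an inequality that holds for all data. Put $M^t(x)=\sup_{0<s\le t}\rho(x,s)$ and $M^0=\rho^{in}:=|Q^{in}|$. Note that $M^t\ge\rho^{in}$ a.e.

\begin{lemma}\label{lem max}
Let $t>0$ and $w\in H^1_0(\O)\cap L^\infty(\O)$ with $w\ge\rho(\cdot,t)$. Then $M=\max\{w,M^t\}$ belongs to $H^1_0(\O)$, and
\begin{equation}\label{max ineq}
E_\ve(Q(t))-P_\ve(w)+\ve\int_0^t\!\int_\O|\p_t^\perp Q|^2\le E_\ve(Q^{in})-P_\ve(M).
\end{equation}
\end{lemma}

\begin{proof}
Divide $[s_0,t]$, where $s_0>0$, into $n$ equal intervals with endpoints $s_j$, and let $\rho_j=\rho(\cdot,s_j)$. Define backwards $M_n=w$ and $M_j=\max\{M_{j+1},\rho_j\}$. Since $M_{j+1}\ge\rho_{j+1}$,
\[
\varphi_j:=(\rho_j-M_{j+1})^+\le|\rho_j-\rho_{j+1}| .
\]
The minimum of $M_{j+1}$ and $\rho_j$ is $\rho_j-\varphi_j$. By locality of $P_\ve$, Taylor's formula and \eqref{sub},
\begin{align*}
P_\ve(M_j)-P_\ve(M_{j+1})&=P_\ve(\rho_j)-P_\ve(\rho_j-\varphi_j)\\
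&\le\int_\O\Big(\ve\nabla\rho_j\cdot\nabla\varphi_j+\frac1\ve W'(\rho_j)\varphi_j+\frac C\ve\varphi_j^2\Big)\\
&\le\ve\int_{s_j}^{s_{j+1}}\!\!\int_\O|\p_t\rho(x,s_j)|\,|\p_t\rho(x,s)|\,dx\,ds+\frac{C(\ve,s_0,t)}{n^2}.
\end{align*}
For each $x$, the function $|\p_t\rho(x,\cdot)|$ is bounded on $[s_0,t]$. It is continuous except at the isolated times at which $Q=0$ and $\p_tQ\neq0$. We sum over $j$, let $n\to\infty$, and then let $s_0\to0$. By lower semicontinuity,
\[
P_\ve(M)\le P_\ve(w)+\ve\int_0^t\!\int_\O|\p_t\rho|^2 .
\]
Adding \eqref{dissipation} gives \eqref{max ineq}.
\end{proof}

Now let $I_0$ have positive mean curvature. Since $\eta'(0)=0$, we have $\div\xi<0$ on $I_0$. Fix a small $\delta_0>0$ such that $\div\xi\le0$ where $|d(x,I_0)|\le\delta_0$, and set
\[
U^\pm=\{x\in\O\mid\pm d(x,I_0)>\delta_0\}.
\]
The next result is a diffuse counterpart of the outward minimizing property of mean convex flows, for which see \cite{Wh,DL}.

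\begin{prop}\label{prop convex}
Under the assumptions of Theorem \ref{thm convex}(i), put $\Upsilon_\ve=E_\ve[Q_\ve^{in}|I_0]$. For all small $\ve$ and all $t>0$,
\begin{equation}\label{convex est}
\int_\O\D_\ve(\cdot,t)+\int_0^t\!\int_\O|\p_t^\perp Q_\ve|^2\le C\,\frac{\Upsilon_\ve}\ve .
\end{equation}
If $w\in H^1_0\cap L^\infty$ satisfies $w\ge\rho(\cdot,t)$, with equality in $U^-$, then
\begin{equation}\label{outward}
E_\ve(Q_\ve(t))\le P_\ve(w)+C\Upsilon_\ve .
\end{equation}
The constant $C$ does not depend on $t$ or $\ve$.
\end{prop}

\begin{proof}
Let $U=U^\pm$ and $0\le v\in H^1(U)$. We claim that, for small $m_1>0$,
\begin{equation}\label{small vol}
\int_U\psi(v)\le m_1\quad\Longrightarrow\quad\int_U\psi(v)\le C(\ve+m_1^{1/d})\int_Up_\ve(v).
\end{equation}
On $\{v\le\frac34\}$ we have $\psi(v)\le CW(v)\le C\ve p_\ve(v)$. Moreover $|\{v>\frac12\}|\le Cm_1$. The relative isoperimetric inequality in each component of $U$ and the coarea formula give
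\[
|\{v>\tfrac34\}|^{\frac{d-1}d}\le C\int_{1/2}^{3/4}\Per(\{v>s\};U)\,ds\le C\int_Up_\ve(v).
\]
This proves \eqref{small vol}.

Put $\mathcal R(v)=P_\ve(v)-\int\xi\cdot\nabla\psi(v)$. Its integrand is nonnegative, and $\sup_{U^\pm}|\xi|<1$. Hence $\mathcal R(v)\ge c\int_{U^\pm}p_\ve(v)$. Applying \eqref{small vol} to $v=(1-\rho^{in})^+$ in $U^+$, we find
\[
\int_{U^+}\big(\sigma-\psi(\rho^{in})\big)\le C\mathcal R(\rho^{in})\le C\Upsilon_\ve .
\]
Let $M\in H^1_0\cap L^\infty$ with $M\ge\rho^{in}$. We integrate by parts and use the sign of $\div\xi$ near $I_0$:
\begin{align*}
E_\ve(Q^{in})-P_\ve(M)&=\Upsilon_\ve-\mathcal R(M)+\int_\O(\div\xi)\big(\psi(M)-\psi(\rho^{in})\big)\\
&\le C\Upsilon_\ve-c\int_{U^-}p_\ve(M)+C\int_{U^-}\psi(M).
\end{align*}
By \eqref{small vol} we can fix $m_1$ so that, for small $\ve$,
\begin{equation}\label{calib}
\int_{U^-}\psi(M)\le m_1\quad\Longrightarrow\quad E_\ve(Q^{in})-P_\ve(M)\le C\Upsilon_\ve-\int_{U^-}\psi(M).
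\end{equation}

Let $m(t)=\int_{U^-}\psi(M^t)$. It is continuous on $[0,\infty)$ by \eqref{holder}, and $m(0)\to0$ as $\ve\to0$. For $w=\rho(\cdot,t)$, the left side of \eqref{max ineq} is $\ve$ times the left side of \eqref{convex est}, so it is nonnegative. Thus $m(t)\le m_1$ implies $m(t)\le C\Upsilon_\ve<m_1$. By continuity, $m(t)<m_1$ for all $t$. Both assertions now follow from \eqref{max ineq} and \eqref{calib}.
\end{proof}

We turn to \eqref{cone}, which resembles the small range conditions for harmonic maps (cf.\ \cite{JK}). Write $Q_{\nn\vv}=Q\nn\cdot\vv$, and let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $Q$. Define
\[
k(Q)=\sqrt{2/3}\,|Q|-Q_{\nn\nn},\qquad h(Q)=Q_{\nn\nn}-\max_{\vv\perp\nn,\,|\vv|=1}Q_{\vv\vv},\qquad \mathcal C=\{k\le mh\},
\]
where $m=2/c_2$. The functions $k$ and $h$ are positively homogeneous of degree one, $k$ is convex, and $h$ is concave. So $\mathcal C$ is a closed convex cone. By \eqref{cone}, the initial data take values in $\mathcal C$.

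We have $k\ge0$, with equality only on the ray through $\nn\otimes\nn-\frac13I_3$, along which $h>0$. By compactness and the min-max principle,
\begin{equation}\label{gap}
\lambda_1-\lambda_2\ge h(Q)\ge c|Q|\qquad\text{on }\mathcal C .
\end{equation}
A dot will denote the derivative in the direction $Q^2-\frac13|Q|^2I_3$. For $h$, it means the derivative of $Q_{\nn\nn}-Q_{\vv\vv}$, where $\vv$ is any maximizer in the definition of $h$.

\begin{lemma}\label{lem algebra}
On $\mathcal C\setminus\{0\}$ we have $h\dot k-k\dot h\le-c\,G$, with $c=c(m)>0$.
\end{lemma}

\begin{proof}
Split $k=k_1+k_2$, with $k_1=\lambda_1-Q_{\nn\nn}$ and $k_2=\sqrt{2/3}\,|Q|-\lambda_1$. Both are nonnegative, and $\lambda_1$ is simple by \eqref{gap}. Let $\ww=\nn\wedge\vv$ and $R=\lambda_1I_3-Q$. The choice of $\vv$ gives $R_{\vv\ww}=0$ and $R_{\ww\ww}\ge R_{\vv\vv}$. Also $k_1=R_{\nn\nn}$ and $h=R_{\vv\vv}-R_{\nn\nn}>0$.

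Since $\det R=0$, we have $R_{\nn\nn}=R_{\nn\vv}^2/R_{\vv\vv}+R_{\nn\ww}^2/R_{\ww\ww}$. Therefore
\[
R_{\nn\vv}^2\le R_{\nn\nn}R_{\vv\vv}\le R_{\nn\vv}^2+R_{\nn\ww}^2,
\]
and consequently
\[
R_{\nn\nn}|R\vv|^2\le R_{\nn\nn}R_{\vv\vv}(R_{\nn\nn}+R_{\vv\vv})\le R_{\vv\vv}|R\nn|^2 .
\]
Now $\dot k_1=2\lambda_1k_1-|R\nn|^2$ and $\dot h=2\lambda_1h-|R\vv|^2+|R\nn|^2$. Hence
\[
h\dot k_1-k_1\dot h=R_{\nn\nn}|R\vv|^2-R_{\vv\vv}|R\nn|^2\le0 .
\]

For $k_2$, we use $\tr Q=0$ and the min-max inequality $Q_{\ww\ww}\le\lambda_2$ to get
\[
\dot h=|Q\nn|^2-|Q\vv|^2=-Q_{\ww\ww}h+Q_{\nn\ww}^2\ge-\lambda_2h .
\]
Write $\lambda_j=\sqrt{2/3}\,\rho\cos(\theta-2\pi(j-1)/3)$ with $\theta\in[0,\pi/3]$. Then
\[
G=\rho^3(1-\cos3\theta),\qquad k_2=\sqrt{2/3}\,\rho(1-\cos\theta),\qquad \dot k_2=\tfrac13\rho^2(\cos3\theta-\cos2\theta).
\]
Since $\cos2\theta-\cos3\theta=(1-\cos\theta)(1+2\cos\theta+2\cos2\theta)$, we obtain
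\[
h\dot k_2-k_2\dot h\le h(\dot k_2+\lambda_2k_2)=-\frac{h\rho k_2}{\sqrt6}\big(1+3\cos\theta+2\cos2\theta-\sqrt3\sin\theta\big).
\]
The last bracket is strictly decreasing on $[0,\pi/3]$ and vanishes at $\pi/3$. By \eqref{gap}, $\theta$ stays away from $\pi/3$ and $h\ge c\rho$. Finally, $1-\cos3\theta\le9(1-\cos\theta)$.
\end{proof}

\begin{prop}\label{prop cone}
Under \eqref{standing} and \eqref{cone}, $\int_0^T\!\int_\O\D_\ve\le C(1+\sqrt T)$ for all $T$.
\end{prop}

\begin{proof}
At a nonzero boundary point of $\mathcal C$ we have $k=mh>0$, so $\dot k-m\dot h\le0$ by Lemma \ref{lem algebra}. The remaining part of $-\nabla_qF$ is radial. Thus $-\nabla_qF$ never points out of $\mathcal C$. A closed convex set with this property that contains the initial and boundary values contains the solution \cite{We}. Hence $Q(x,t)\in\mathcal C$.

We have $h=\frac32Q_{\nn\nn}-|B|/\sqrt2$, where $B$ is the traceless part of the compression of $Q$ to $\nn^\perp$. Apply Kato's inequality to $|Q|$ and to $|B|$. With $\alpha=1+2\rho^2$ we get, weakly,
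\begin{align*}
(\p_t-\Delta)k&\le\ve^{-2}(-\alpha k+3\sqrt6\,\dot k)-\sqrt{2/3}\,\rho^{-1}|\nabla^\perp Q|^2,\\
(\p_t-\Delta)h&\ge\ve^{-2}(-\alpha h+3\sqrt6\,\dot h).
\end{align*}
Here the right sides are zero where $Q=0$, and $\dot h$ is averaged over $\vv$ where $B=0$. Test the first inequality with $h$ and the second with $k$; both are nonnegative functions in $H^1_0$. On subtracting, the terms $\nabla h\cdot\nabla k$ and $\alpha hk$ cancel. Lemma \ref{lem algebra} and \eqref{gap} give
\begin{equation}\label{cacc}
c\int_\O\D\le\int_\O(k\,\p_th-h\,\p_tk).
\end{equation}

If $Q\in\N$ and its director makes the angle $\beta$ with $\nn$, then $k=s_+\sin^2\beta$ and $h=s_+\cos2\beta$. So $j=h+2k$ equals $s_+$ on $\N$. Put $\vartheta=6s_+\psi(\rho)$. Then $j-\vartheta$ is a Lipschitz function of $Q$ that vanishes on $\{0\}\cup\N$. On bounded sets, $F\ge c\dist^2(\cdot,\{0\}\cup\N)$, and hence $|j-\vartheta|\le C\sqrt F$. It follows that
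\begin{align*}
k\,\p_th-h\,\p_tk&=\p_t(kj-2k\vartheta)+2k\,\p_t\vartheta-2(j-\vartheta)\p_tk\\
&\le\p_t(kj-2k\vartheta)+C\sqrt F\,|\p_tQ| .
\end{align*}
Integrate \eqref{cacc} in time. The function $kj-2k\vartheta$ is bounded, and the last term contributes at most $C\sqrt T$ by \eqref{holder}.
\end{proof}

Thus Theorem \ref{thm cone} follows from Theorem \ref{thm criterion}.

\section{Convergence to the mean curvature flow}\label{sec mcf}

In the next two lemmas we fix a time $t\ge\ve$, write $\mu=\mu_t^\ve$, and set
\[
g=\ve\D+\ve^3|\p_tQ|^2,\qquad Z_\delta=\{\delta\le\rho\le1-\delta\}.
\]
The sets $U\subset U'\subset\O$ are open, with $\dist(U,\p U')\ge\tau$ and $\tau\le1$. The first lemma combines a gradient estimate in the spirit of Modica \cite{Mo} with a division into good and bad balls as in Chen \cite{Ch}.

\begin{lemma}\label{lem disc}
There are $C,L,\delta_*>0$, depending only on $d$ and $c_0$, such that for $\delta\le\delta_*$ and $\ve\le\delta^2\tau/2$,
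\begin{align}
\mu(U\setminus Z_\delta)&\le C\delta\,\mu(U')+C\int_{U'}g,\label{tail}\\
\int_U\zeta^+&\le C\delta\,\mu(U')+C\delta^{-L}\int_{U'}g.\label{disc}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: proof of \eqref{tail}.} Let $\varphi(r)=r$ on $[0,\delta]$, let $\varphi(r)=r-1$ on $[1-\delta,\infty)$, and let $\varphi$ be affine in between. For $\delta\le\frac14$ we have $|\varphi(r)|\le r$, $\varphi W'\ge\varphi^2/4$ and $\varphi'\ge-4\delta$. Take a cutoff function $\eta$ between $U$ and $U'$, and test \eqref{flow} with $\ve\eta^2\varphi(\rho)Q/\rho$. This amounts to testing \eqref{rho eq} with $\ve\eta^2\varphi(\rho)$. By Young's inequality,
\[
\int\eta^2\Big(\ve\varphi'(\rho)|\nabla\rho|^2+\frac{\varphi(\rho)^2}{8\ve}\Big)\le C\int_{U'}g+C\frac{\ve^2}{\tau^2}\mu(U').
\]
Outside $Z_\delta$ we have $\varphi'=1$ and $W\le C\varphi^2$. This gives \eqref{tail}.

\emph{Step 2: a pointwise bound.} Put $\kappa=\delta^2$ and $K=40(d+1)$. Call $x\in U$ good if
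\[
\int_{B_{\ve/\kappa}(x)}g\le\kappa^K\ve^{d-1}.
\]
We claim that at a good point of $Z_\delta$,
\begin{equation}\label{modica}
\ve|\nabla\rho|\le\omega(\rho)+C\kappa .
\end{equation}
Rescale so that $x=0$ and $\ve=1$. By \eqref{bounds}, $\rho\le1+\kappa^2$ and the derivatives of $Q$ are bounded.

Put $J=|Q|^2|\nabla Q|^2-|Q:\nabla Q|^2$. The functions $J$, $G(Q)$ and $|\p_tQ|^2$ are nonnegative, bounded in $C^2$, and at most $Cg$. Their integrals over $B_{1/\kappa}$ are $O(\kappa^K)$, so they are $O(\kappa^{40})$ on $B_{1/\kappa-1}$. By interpolation, $J$, $G(Q)$, $\p_tQ$ and their gradients are $O(\kappa^{10})$ on $B_{1/\kappa-2}$. Let $\mathcal B=\overline{B_{1/(2\kappa)}}$. By \eqref{rho eq}, the function
\[
f:=\Delta\rho-W'(\rho)=\frac{Q:\p_tQ}\rho+\frac J{\rho^3}+\frac{3G}\rho
\]
satisfies $|f|+|\nabla f|\le C\kappa^2$ on $\mathcal B\cap\{\rho\ge\kappa^2\}$.

Next let $z\in\mathcal B$ with $\rho(z)\le\kappa^2$, and let $X=\p_\nu Q(z)$ for a unit vector $\nu$. Then $Q(z\pm\kappa\nu)=\pm\kappa X+O(\kappa^2)$. Since $G(Y)+G(-Y)=2|Y|^3$ and $|\nabla_qG(Y)|\le C|Y|^2$,
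\[
2\kappa^3|X|^3\le C\kappa^{10}+C\kappa^2(\kappa|X|+\kappa^2)^2 .
\]
Hence $|\nabla Q(z)|\le C\kappa$.

Set $q=|\nabla\rho|$ and $y=q-\omega(\rho)$. Recall that $W=\omega^2/2$ and $\omega''=-2$. Where $\rho>0$ and $q>0$,
\[
\Delta q\ge(\omega'^2-2\omega)q-|\nabla f|,\qquad \Delta\omega(\rho)=\omega'(\omega\omega'+f)-2q^2 .
\]
Therefore
\[
\Delta y\ge(\omega'^2+2q)\,y-|\nabla f|-|\omega'f| .
\]
If $y>2\kappa^2$, then $q>0$ and $\omega'^2+2q\ge\omega'^2+2\omega=1-2\rho+2\rho^2\ge\frac12$.

Maximize $y-C_1\kappa^2|z|^2$ over $\mathcal B\cap\{\rho\ge\kappa^2\}$, where $C_1=4\sup|y|\le C$. This function is nonpositive on $\p\mathcal B$, and it is at most $C\kappa$ where $\rho=\kappa^2$. At an interior maximum with $y>2\kappa^2$ we have $\frac12y-C\kappa^2\le\Delta y\le2dC_1\kappa^2$. In every case the maximum is at most $C\kappa$. This proves \eqref{modica}.

\emph{Step 3: proof of \eqref{disc}.} On $Z_\delta$ we have $\omega(\rho)\ge\delta/2$. So \eqref{modica} gives $\zeta^+\le\ve\D+C\delta e$ at the good points of $Z_\delta$. By Fubini's theorem, the points of $U$ that are not good have Lebesgue measure at most $C\ve\kappa^{-K-d}\int_{U'}g$. At these points $\zeta^+\le e\le C/\ve$. Outside $Z_\delta$ we use \eqref{tail}. This gives \eqref{disc} with $L=2(K+d)$.
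\end{proof}

\begin{lemma}\label{lem density}
For each $\delta\le\delta_*$ there is $c_\delta>0$ with the following property. Let $3\ve\le r_*\le\tau/2$ and $\ell=\log(r_*/\ve)$. Let $Y$ be the set of $x\in U\cap Z_\delta$ such that $\mu(B_r(x))<c_\delta r^{d-1}$ for some $r\in[\ve,r_*]$. Then
\[
\mu(Y)\le C\int_{U'}\big(\ell\,\zeta^++r_*|\hh|\big),\qquad C=C(d).
\]
\end{lemma}

\begin{proof}
Let $\nu=(\ell\zeta^++r_*|\hh|)\,dx$. By Besicovitch's covering theorem, outside a subset of $U$ of $\mu$-measure at most $C\nu(U')$ we have $\nu(B_r(x))\le\mu(B_r(x))$ for all $r\le r_*$. Fix such a point $x\in Z_\delta$, and put $\Theta(r)=r^{1-d}\mu(B_r(x))$.

Test \eqref{stress} with the position vector on $B_r=B_r(x)$, and use $\mathbf T\le eI$. This gives
\[
r^{d-1}\Theta'(r)\ge-\frac1r\int_{B_r}\zeta^+-\int_{B_r}|\hh|\ge-\Big(\frac1{\ell r}+\frac1{r_*}\Big)\mu(B_r).
\]
So $\Theta(r)\ge\exp(-2)\,\Theta(\ve)$ on $[\ve,r_*]$. Since $x\in Z_\delta$ and $|\nabla\rho|\le C/\ve$, the potential energy bounds $\Theta(\ve)$ below by a positive constant depending on $\delta$.
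\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}(a)]
We use generalized varifolds as in Ambrosio--Soner \cite{AS}. By \eqref{dissipation} and the hypothesis, $\int_0^T\!\int_\O g\to0$. Then \eqref{disc} shows that $\zeta^+\to0$ in $L^1_{loc}(\O\times[0,\infty))$. Along a subsequence, the measures $\ve\,\p_iQ:\p_jQ\,dx\,dt$ converge in this set to $A_{ij}\,d\mu_t\,dt$. Here $A\ge0$, and $\tr A\le1$ because $\ve|\nabla Q|^2=e+\zeta$. From \eqref{stress} and \eqref{local},
\begin{equation}\label{gen brakke}
\int\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\p_t\phi-(I-A):\nabla^2\phi\big)d\mu_t\,dt
\end{equation}
for all $0\le\phi\in C^2$ with $\nabla\phi=0$ near $\p\O$.

Let $O_t$, $t\in[t_1,t_2]$, be a smooth family of open sets with compact boundaries in $\O$. Let $r$ be the signed distance, positive in $O_t$, and suppose that $\p_tr\le\Delta r$ on $\p O_t$. We claim that
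\begin{equation}\label{avoid}
\mu_{t_1}(O_{t_1})=0\quad\Longrightarrow\quad\mu_t(O_t)=0\ \text{ for all }t\in[t_1,t_2].
\end{equation}
Take $\phi=\varphi(r)$, where $\varphi\in C^2$ is nondecreasing, $\varphi(r)=(r^+)^3$ for $r\le\delta$, and $\varphi$ is constant for $r\ge2\delta$. Put $\beta=1-A\nabla r\cdot\nabla r\in[0,1]$. Since $\nabla^2r\,\nabla r=0$, we have
\[
|A:\nabla^2r|\le C(\tr A-A\nabla r\cdot\nabla r)\le C\beta .
\]
Thus, for $0<r\le\delta$ and $\delta$ small,
\[
\p_t\phi-(I-A):\nabla^2\phi\le\varphi'(\p_tr-\Delta r)+(C\varphi'-\varphi'')\beta\le C\phi .
\]
For $r\ge\delta$ the left side is bounded and $\phi\ge\delta^3$. Gronwall's lemma proves \eqref{avoid}.

The choice $O_t=\R^d\setminus K$ gives $\spt\mu_t\subset K$ for all $t$. Consequently \eqref{gen brakke} and \eqref{avoid} hold without any restriction at $\p\O$. Shrinking balls show that $\Sigma_0=\spt\mu_0$. If $S_t$ is a smooth compact mean curvature flow, then \eqref{avoid} applies to $O_t=\{\dist(\cdot,S_t)<\delta\exp(-Ct)\}$, with $C$ large and $\delta$ small. So the closed set $\Sigma$ stays disjoint from every such flow from which it is initially disjoint. The level set flow is the largest closed set with this property and the given initial slice \cite[\S10]{I94}. This proves (a).
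\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}(b)]
Pass to a subsequence with $\sum\ve^{\gamma/2}<\infty$. By the Borel--Cantelli lemma, for a.e.\ $t>0$ we eventually have $\ve\int\D(\cdot,t)\le\ve^{\gamma/2}$. Fix such a $t$, and any further subsequence along which $\int\ve|\p_tQ(\cdot,t)|^2$ is bounded. By Fatou's lemma, such a subsequence exists for a.e.\ $t$. Along it, $\hh$ is bounded in $L^1$. By \eqref{disc} with $\delta=\ve^{\gamma/(4L)}$,
\begin{equation}\label{rate}
\int_U\zeta^+\le C\ve^{\gamma/(4L)}\qquad\text{for }U\Subset\O .
\end{equation}

\emph{Step 1: rectifiability.} Fix small $\delta$ and $r_*$, and let $S_\ve=(U\cap Z_\delta)\setminus Y$, with $Y$ as in Lemma \ref{lem density}. That lemma, \eqref{tail} and \eqref{rate} give
\[
\limsup\mu^\ve_t(U\setminus S_\ve)\le C(\delta+r_*).
\]
Let $S$ be a Hausdorff limit of the closures of $S_\ve$. Then $\mu_t(U\setminus S)\le C(\delta+r_*)$, and $\mu_t(\overline{B_r(x)})\ge c_\delta r^{d-1}$ for $x\in S$ and $r\le r_*$. Hence $\mu_t$ has positive lower $(d-1)$-density $\mu_t$-a.e.\ in $\O$. In particular, it is singular with respect to Lebesgue measure there.

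After a further extraction, $\ve\,\p_iQ:\p_jQ\,dx\to A_{ij}\mu_t$ in $\O$, with $A\ge0$ and $\tr A\le1$. By \eqref{stress}, $\div((I-A)\mu_t)$ is a finite measure. De Philippis and Rindler \cite{DR} proved that the polar of a matrix-valued measure whose divergence is a measure is non-invertible a.e.\ on its singular part. (This theorem is used in a similar way in \cite{DFWW}.) So $A$ has the eigenvalue $1$, which forces $A=\nu\otimes\nu$ with $|\nu|=1$. Then $\zeta\to0$ weakly, and by \eqref{rate} also in $L^1_{loc}$.

The varifold with weight $\mu_t$ and planes $\nu^\perp$ has bounded first variation and positive density. By Allard's theorem \cite{Al72} it is rectifiable, and hence determined by $\mu_t$. For $X\in C^1_c(\O;\R^d)$, its first variation is $\lim\int\hh\cdot X$. For $\phi\ge0$ we have
\[
\ve\phi|\p_tQ|^2\ge2\phi\,\hh\cdot X-\ve\phi|(X\cdot\nabla)Q|^2 .
\]
Passing to the limit and optimizing over $X$, we find that the mean curvature $\mathrm H$ exists in $L^2(\mu_t)$, and
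\begin{equation}\label{lsc}
\hh\,dx\overset*\rightharpoonup-\mathrm H\mu_t,\qquad \int\phi|\mathrm H|^2d\mu_t\le\liminf\int\ve\phi|\p_tQ|^2 .
\end{equation}

\emph{Step 2: integrality.} For the scalar case see \cite{HT,To}. At $\mu_t$-a.e.\ point, $\mu_t$ has a tangent plane with some multiplicity $\theta>0$, and $A$ is approximately continuous. Also, any weak limit of $|\hh|\,dx$ gives mass $O(r^{d-1})$ to balls of radius $r$ about the point. Blow up at such a point and take a diagonal sequence. In coordinates $x=(x',x_d)$ we obtain rescaled solutions, with a new parameter $\ve\to0$, such that
\begin{equation}\label{blowup}
e\,dx\overset*\rightharpoonup\theta\,\mathcal H^{d-1}\llcorner\{x_d=0\},\qquad \int_{B_3}\big(\ve|\nabla'Q|^2+|\zeta|+g+|\hh|\big)\to0 .
\end{equation}
The derivative bounds in \eqref{bounds} and the estimate \eqref{tail} are invariant under this rescaling.

Choose $\eta\in C_c^\infty(-1,1)$ with $0\le\eta\le1$ and $\eta=1$ on $[-\frac12,\frac12]$. Put $m_\ve(x')=\int\eta(x_d)e\,dx_d$. By \eqref{stress}, for $i<d$,
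\[
\p_im_\ve=\sum_{j<d}\p_j\int\ve\eta\,\p_iQ:\p_jQ\,dx_d-\int\big(\ve\eta'\,\p_iQ:\p_dQ+\eta\,\hh_i\big)dx_d .
\]
Thus $\nabla m_\ve=\div f_\ve+f_\ve'$, where $f_\ve$ and $f'_\ve$ are smooth and tend to $0$ in $L^1(B'_1)$.

We argue as in Allard's strong constancy lemma \cite{Al86}. Cut off $f_\ve$ and $f_\ve'$ outside $B'_{1/2}$, and let $v_\ve$ be the Newtonian potential of $\div\div f_\ve+\div f'_\ve$. Then $v_\ve\to0$ in distributions. By the weak type $(1,1)$ Calder\'on--Zygmund estimate, $v_\ve\to0$ also locally in measure. The functions $m_\ve-v_\ve$ are harmonic in $B'_{1/2}$ and tend to $\theta$ in distributions, hence locally uniformly. So $m_\ve\to\theta$ in measure on $B'_{1/4}$.

Fix a small $\delta$. By \eqref{blowup}, \eqref{tail} and Chebyshev's inequality, there are segments $\mathcal L=\{x'_\ve\}\times(-1,1)$ such that
\[
\int_{\mathcal L}e\to\theta,\qquad \int_{\mathcal L\setminus Z_\delta}e\le C\delta,\qquad 
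\int_{\mathcal L}\big(\ve|\nabla'Q|^2+|\zeta|+\ve\D+e\,\1_{\{|x_d|>1/2\}}\big)\to0 .
\]
In particular, $b_\ve=\ve^2(\p_d\rho)^2-\omega(\rho)^2$ satisfies $\ve^{-1}\int_{\mathcal L}|b_\ve|\to0$.

Each point of $\mathcal L\cap Z_\delta$ carries a fixed amount of energy on $\mathcal L$ within distance $\ve$. So this set stays away from the ends of $\mathcal L$. Within distance $c\delta\ve$ of it, $b_\ve$ is $(C_\delta/\ve)$-Lipschitz. Therefore $b_\ve\to0$ uniformly on $\mathcal L\cap Z_\delta$, and $\p_d\rho\ne0$ there. On each of the $n_\ve$ components of $\mathcal L\cap Z_\delta$, the function $\rho$ thus passes monotonically between $\delta$ and $1-\delta$. Hence
\[
\int_{\mathcal L\cap Z_\delta}e=\int_{\mathcal L\cap Z_\delta}\omega(\rho)|\p_d\rho|+o(1)=n_\ve\int_\delta^{1-\delta}\omega+o(1).
\]
It follows that $\dist(\theta,\sigma\mathbb Z)\le C\delta$. Letting $\delta\to0$ gives $\theta\in\sigma\mathbb N$.

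\emph{Step 3: Brakke's inequality.} Given $\phi$ and $\lambda>0$, set
\[
\beta_\ve(t)=\int_\O\big(\ve(\phi+\lambda)|\p_tQ|^2+\hh\cdot\nabla\phi\big)\ge\frac\lambda2\int_\O\ve|\p_tQ|^2-C(\phi,\lambda).
\]
At a time when $\liminf\beta_\ve(t)<\infty$, the dissipation is bounded along a subsequence realizing this limit. By \eqref{lsc}, for a.e.\ $t$,
\[
\liminf\beta_\ve(t)\ge\int\big(\phi|\mathrm H|^2-\mathrm H\cdot\nabla\phi\big)d\mu_t .
\]
Fatou's lemma, \eqref{local} and \eqref{dissipation} give \eqref{brakke} with an error of at most $\lambda c_0$. Let $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm convex}(i)]
Consider any limit \eqref{limit}. Since $\Upsilon_\ve\to0$, the total mass of $\mu_0$ is $-\sigma\int_{\O^+(0)}\div\xi=\sigma\mathcal H^{d-1}(I_0)$. Lemma \ref{lem compact} then gives $\mu_0=\sigma\mathcal H^{d-1}\llcorner I_0$. By \eqref{convex est} and Theorem \ref{thm criterion}(a) with $K=\overline{\O^+(0)}$, we have $\Sigma_t\subset I_t$ for all $t$.

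So $\chi$ is locally constant off the graph of $t_*$. Points below the graph are joined to $\O^+(0)\times\{0\}$ by vertical segments. The other points off the graph form a connected set, which contains points where $\chi=0$. Hence
\[
\1_{\{t_*>t\}}\le\chi(\cdot,t)\le\1_{\{t_*\ge t\}}.
\]
Right continuity in $L^1$ gives $\chi(\cdot,t)=\1_{\O^+(t)}$ for every $t$.

Let $0\le s<t$. The compact set $\{t_*\ge t\}$ lies in the open set $\O^+(s)$, which has finite perimeter. Given $\beta>0$, a suitable superlevel set $V$ of a mollification of $\1_{\O^+(s)}$ is smooth and satisfies
\[
\{t_*\ge t\}\subset V,\qquad \dist(V,U^-)>0,\qquad \Per(V)\le\Per(\O^+(s))+\beta .
\]
Let $w_\ve$ be the truncated transition profile across $\p V$, multiplied by $1+\ve^3$. Then $P_\ve(w_\ve)\to\sigma\Per(V)$, and $w_\ve=0$ in $U^-$. By \eqref{bounds}, $w_\ve\ge\rho(\cdot,t)$ in a fixed neighborhood $V'$ of $\{t_*\ge t\}$. Apply \eqref{outward} to $w=\max\{w_\ve,\rho(\cdot,t)\}$:
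\[
E_\ve(Q(t))\le P_\ve(w_\ve)+\mu^\ve_t(\overline\O\setminus V')+C\Upsilon_\ve .
\]
The last two terms tend to zero. Together with Lemma \ref{lem compact}, this gives
\[
\sigma\Per(\O^+(t))\le\mu_t(\R^d)\le\sigma\Per(\O^+(s))\qquad\text{for all }s<t .
\]
The perimeter is therefore nonincreasing in time, and $\mu_t=\sigma|\nabla\1_{\O^+(t)}|$ at each of its points of continuity. These limits do not depend on the subsequence.
\end{proof}

\section{Convergence to the harmonic map heat flow}\label{sec har}

Away from $\Sigma$ we know so far only that the energy is $o(1)$. We improve this to $O(\ve)$, without excluding small isotropic inclusions.

\begin{lemma}\label{lem interior}
If $\Lambda_\ve(T)\le C_T\ve$ for all $T$, then $Q_\ve$ is bounded in $H^1_{loc}((\O\times(0,\infty))\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_R=B_R(x_0)\times(t_0-R^2,t_0)$ and $f(R)=\int_{\mathcal P_R}e$. After a fixed rescaling, we may assume that $\overline{\mathcal P_1}$ is contained in $(\O\times(0,\infty))\setminus\Sigma$. Then $f(1)\to0$. By \eqref{local2}, it suffices to show that $f(\frac14)\le C\ve$.

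Put $\alpha=1/(2d+2)$. We claim that there are $c_*,C_*>0$ such that, for small $\ve$, for $\frac14\le R<R'\le1$ and $\tau=R'-R\ge\ve^\alpha$,
\begin{equation}\label{iteration}
f(R')\le c_*\tau^{d+1}\quad\Longrightarrow\quad f(R)\le2^{-d-2}f(R')+C_*\tau^{-d}\ve .
\end{equation}
Write $f=f(R')$. The hypothesis, \eqref{dissipation} and \eqref{local2} give
\begin{equation}\label{aux}
\int_{\mathcal P_1}g\le C\ve,\qquad \int_{\mathcal P_{R+\tau/2}}|\hh|\le C\tau^{-1}f .
\end{equation}

We also need the monotonicity formula of Chen--Struwe \cite{CS}, in the form
\begin{equation}\label{struwe}
\mu_t^\ve(B_r(x))\le C\tau^{-d}f\,r^{d-2}\qquad\text{for }(x,t)\in\mathcal P_R,\ r\le\tau/8 .
\end{equation}
To see this, complete the square in \eqref{local} and use \eqref{stress}. For $\phi\ge0$ with compact support in space,
\[
\frac d{ds}\int\phi\,e\le\int\Big(e\,\p_s\phi+\mathbf T:\nabla^2\phi+\ve\frac{|(\nabla\phi\cdot\nabla)Q|^2}\phi\Big).
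\]
Take $\phi=\eta^2\Gamma$, where $\eta$ is a parabolic cutoff between $\mathcal P_{R+\tau/2}$ and $\mathcal P_{R'}$, and
\[
\Gamma(y,s)=\varsigma^{(2-d)/2}\exp\big(-|y-x|^2/(4\varsigma)\big),\qquad \varsigma=t+r^2-s .
\]
The terms without derivatives of $\eta$ add up to $-\phi F/(\ve\varsigma)\le0$. The others are at most $C\tau^{-d}e$. Integration over $s<t$ gives \eqref{struwe}.

Fix a small $\delta$. Let $r_*=C_\delta\tau^{-d}f+3\ve$ and $\ell=\log(r_*/\ve)$. If $c_*$ is small, then $r_*\le\tau/8$. If $C_\delta$ is large, \eqref{struwe} gives $\mu_t^\ve(B_{r_*}(x))<c_\delta r_*^{d-1}$ for all $(x,t)\in\mathcal P_R$. So the set $Y$ of Lemma \ref{lem density} is all of $B_R\cap Z_\delta$.

Apply \eqref{tail} and Lemma \ref{lem density} to the pair $B_R\subset B_{R+\tau/4}$. Apply \eqref{disc}, with $\delta/\ell$ in place of $\delta$, to the pair $B_{R+\tau/4}\subset B_{R+\tau/2}$. The latter is admissible because $\ell\le|\log\ve|$. Integrating in time and using \eqref{aux}, we get
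\[
f(R)\le C\delta f+Cr_*\tau^{-1}f+C_\delta\,\ve\,\ell^{L+1},
\]
with $C$ independent of $\delta$. For small $c_*$ and $\ve$ we have $r_*/\tau\le\delta$. Furthermore,
\[
C_\delta\,\ve\,\ell^{L+1}\le C_\delta'(\ve r_*)^{1/2}\le\delta f+C''_\delta\tau^{-d}\ve .
\]
Choosing $\delta$ small proves \eqref{iteration}.

We iterate twice. First let $R_j=\frac12+2^{-j-1}$ and $\tau_j=R_j-R_{j+1}=2^{-j-2}$. For small $\ve$ we have $f(R_0)\le c_*\tau_0^{d+1}$. If $f(R_j)\le c_*\tau_j^{d+1}$ and $\tau_j\ge\ve^\alpha$, then \eqref{iteration} gives $f(R_{j+1})\le c_*\tau_{j+1}^{d+1}$, because $\ve/\tau_j^{2d+1}\le\ve^\alpha$. At the first index with $\tau_j<\ve^\alpha$ we obtain
\[
f(\tfrac12)\le c_*\ve^{\alpha(d+1)}=c_*\ve^{1/2}.
\]
The hypothesis of \eqref{iteration} therefore holds whenever $R'\le\frac12$ and $\tau\ge\ve^\alpha$.

Now use the increasing radii $\frac12-2^{-j-2}$, up to the first index $j=n$ with $2^{-n-3}<\ve^\alpha$. This gives
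\[
f(\tfrac14)\le2^{-(d+2)n}c_*\ve^{1/2}+C\ve\sum_{j\ge0}2^{-2j}\le C\ve .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm criterion}(c)]
By Lemma \ref{lem interior}, a subsequence converges to some $Q$ weakly in $H^1_{loc}(\mathcal O)$ and strongly in $L^2_{loc}(\mathcal O)$. In $\mathcal O$ we have $F(Q)=0$ and $|Q|=1$, so $Q\in\N$. Where $\chi=0$, we have $Q_\ve\to0$.

By (b) and Brakke's clearing-out lemma, the slices $\Sigma_t\cap\O$ have locally finite $\mathcal H^{d-1}$ measure for $t>0$ (see \cite{Br} and \cite[\S12]{I94}). So $\Sigma$ is a Lebesgue null set, and the convergence holds in $L^2(\O\times(0,T))$.

As in \cite{LL}, we use that $\nabla_qF(Q)$ commutes with $Q$. Hence
\begin{equation}\label{wedge}
[\p_tQ_\ve,Q_\ve]=\div[\nabla Q_\ve,Q_\ve],
\end{equation}
and this identity passes to the limit in $\mathcal O$. Finally,
\begin{equation}\label{comm}
|[\p Q_\ve,Q_\ve]|\le2|Q_\ve|\,|\p^\perp Q_\ve|,\qquad |[\p Q,Q]|=s_+|\p Q|\quad\text{for }\N\text{-valued }Q .
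\end{equation}
The bound on $\D_\ve$ thus gives $\nabla Q\in L^2(\mathcal O\cap\{t<T\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm convex}(ii)]
By \eqref{convex est}, $\nabla^\perp Q_\ve$ is bounded in $L^\infty(0,\infty;L^2(\O))$, and $\p_t^\perp Q_\ve$ is bounded in $L^2(\O\times(0,\infty))$. The field $\widetilde Q_\ve=6\psi(\rho)Q_\ve/\rho$ satisfies
\[
|\p\widetilde Q_\ve|\le6|\p\psi(\rho)|+C|\p^\perp Q_\ve|,\qquad |\widetilde Q_\ve-Q_\ve|^2\le CW(\rho).
\]
By \eqref{holder}, it is bounded in $L^\infty(0,T;W^{1,1})$ and in $C^{1/2}([0,T];L^1)$. It is also uniformly bounded. So a subsequence of $Q_\ve$ converges in $C([0,T];L^2(\O))$ for all $T$. By part (i), the limit $Q$ vanishes outside $\O^+(t)$.

Since $\O^+_T\subset\mathcal O$, Theorem \ref{thm criterion}(c) shows that the convergence is also weak in $H^1_{loc}(\O^+_T)$, and that $Q\in\N$ there. By \eqref{comm}, the commutators $[\p_tQ_\ve,Q_\ve]$ and $[\p_jQ_\ve,Q_\ve]$ are bounded in $L^2(\O\times(0,T))$. In $\O^+_T$ their weak limits are $[\p_tQ,Q]$ and $[\p_jQ,Q]$. In the complement they tend to zero in $L^1$, because $Q_\ve\to0$ in $L^2$ there. The second relation in \eqref{comm} gives $Q\in H^1(\O^+_T;\N)$.

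Test \eqref{wedge} with $\Phi\in C^1(\overline\O\times[0,T];\R^{3\times3})$. There is no boundary term, since $Q_\ve=0$ on $\p\O$. Letting $\ve\to0$ gives \eqref{hmhf}.
\end{proof}

\end{document}
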